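\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bas}{\mathcal{B}as}

\begin{document}

\begin{abstract}
Khodorovskiy restricted the ways in which a symplectic $(-1)$-sphere can meet the chain $C_n$ obtained by rationally blowing up a ball $B_n$ in a symplectic $4$-manifold with $b_2^+>1$ and $c_1=-[\omega]$. We give a short proof, based on one extremal Seiberg-Witten basic class. It uses no pseudo-holomorphic curves and needs no hypothesis on the set of basic classes. The original statement is false in one boundary case. We identify that case, prove the theorem in all the others, and show by an example that the exception cannot be removed.
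\end{abstract}

\title[Rational homology balls in symplectic 4-manifolds]{A Short Proof of Khodorovskiy's Theorem on Symplectic Embeddings of Rational Homology Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For $n\geq 2$, let $C_n$ be the linear plumbing of spheres $S_1,\dots,S_{n-1}$ with $S_1^2=-(n+2)$ and $S_j^2=-2$ for $j\geq2$. Its boundary, the lens space $L(n^2,n-1)$, also bounds a rational homology ball $B_n$. Exchanging $C_n$ for $B_n$ is the rational blow-down of Fintushel and Stern \cite{FS2}. Symington \cite{Sy1} made this surgery symplectic, and Khodorovskiy \cite{Kh1} introduced its inverse, the symplectic rational blow-up.

In \cite{Kh2}, Khodorovskiy conjectured that a symplectic $4$-manifold $(X,\omega)$ with $b_2^+(X)>1$ and $c_1(X,\omega)=-[\omega]$ contains $B_n$ for only finitely many $n$, and approached this through the following question: \textbf{how can a symplectic $(-1)$-sphere $\Sigma$ meet the chain $C_n$ in the rational blow-up $(X',\omega')$?} When the intersections are positive and transverse, the numbers $\alpha_j=\Sigma\cdot S_j$ form a \emph{type} $\langle\alpha_1,\dots,\alpha_{n-1}\rangle$ of the embedding. The type $\langle k,0,\dots,0\rangle$ with $2\leq k\leq n-1$ is called $\E_k$, and the remaining nonzero types make up the set $\A$.

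The main theorem of that paper \cite[Theorem 1.4]{Kh2} assumes in addition that $n\geq c_1^2(X,\omega)+2$ and that $\pm c_1(X,\omega)$ are the only Seiberg-Witten basic classes of $X$. It asserts that neither type $\A$ nor type $\E_k$ with $k\geq c_1^2(X,\omega)+2$ can occur. As printed, this is false in one boundary case. We prove the rest of it, without the assumption on basic classes.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be a closed symplectic $4$-manifold and $B_n\hookrightarrow(X,\omega)$ a symplectic embedding. Assume that
\begin{itemize}
\item $b_2^+(X)>1$,
\item $c_1(X,\omega)=-[\omega]$, and
\item $n\geq c_1^2(X,\omega)+2$.
\end{itemize}
Then the embedding is not of type $\E_k$ for any $k\geq c_1^2(X,\omega)+2$. Nor is it of type $\A$, unless
\begin{equation}\label{eq:exception}
\begin{gathered}
n=c_1^2(X,\omega)+2,\qquad\text{the type is }\langle n,0,\dots,0\rangle,\\
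\text{and}\quad c_1(X',\omega')=-PD[\Sigma]\ \text{ in }H^2(X';\R).
\end{gathered}
\end{equation}
\end{thm}

\noindent The exception cannot be deleted: Proposition~\ref{p:example} gives an embedding of $B_3$ of type $\langle3,0\rangle\in\A$ that satisfies every hypothesis of \cite[Theorem 1.4]{Kh2}.

The proof in \cite{Kh2} treats the intersection patterns case by case, using Gromov compactness, almost-toric fibrations, reflections in spheres, the rational blow-down formula for Seiberg-Witten invariants and repeated blow-downs. Evans and Smith \cite{ES} later proved the conjecture, with the bound $n\leq 2c_1^2(X,\omega)+2$, by analyzing the reducible holomorphic limits of $(-1)$-spheres; see also \cite[Appendix A]{CZ}. Rana and Urz\'ua \cite{RaU} obtained the corresponding bounds in algebraic geometry. We do not reprove those bounds.

Our proof uses only Taubes' inequality for basic classes and the Fintushel-Stern relation for embedded spheres. We subtract from the canonical class the largest combination of $\Sigma$ and the $S_j$ that Seiberg-Witten theory allows. What remains pairs nonnegatively with each of these spheres and with $\omega'$, and the theorem follows from the resulting linear inequalities.

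Several ideas come from earlier work. The inequality of Step 1 is the content of Steps 2 and 3 of \cite{Kh2}. It reappears in \cite{ES} as a constraint involving discrepancies, and in \cite{RaU} as a consequence of ampleness. The Fintushel-Stern relation is iterated in Step 4 of \cite{Kh2} and in \cite[Corollary 2.2]{ES}. Our Lemma~\ref{l:split} imitates the classical splitting of an effective canonical divisor on a complex surface, and Lemma~\ref{l:compare} is a standard negativity argument (compare \cite{Za}). The simplification comes from applying the relation to all the spheres at once, at an extremal class, and from the concavity argument of Step 3.

Section~\ref{sec:background} collects the facts we quote. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in four steps, and Section~\ref{sec:example} contains the example.

\section{Background}\label{sec:background}

We write $K_M=-c_1(M,\omega)$ for the canonical class of a closed symplectic $4$-manifold $(M,\omega)$. A symplectic surface is oriented by $\omega$, and the same letter denotes the surface, its homology class and the Poincar\'e dual. An embedded symplectic sphere $A$ satisfies the adjunction formula $K_M\cdot A=-A^2-2$.

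\subsection{Description of the rational blow-up}\label{sec:rbu}

A symplectic rational blow-up $(X',\omega')$ of $B_n\hookrightarrow(X,\omega)$ is obtained by reversing Symington's rational blow-down. The chain may have any size. We need only that
\[
X=X_0\cup B_n,\qquad X'=X_0\cup C_n,
\]
that $\omega$ and $\omega'$ agree on $X_0$, and that the $S_j$ are symplectic with $S_j\cdot S_{j+1}=1$.

Let $V\subset H^2(X';\R)$ be the span of the $S_j$, which is negative definite. Since $\partial C_n$ is a rational homology sphere and $B_n$ is a rational homology ball, the Mayer-Vietoris sequence gives an orthogonal splitting
\begin{equation}\label{eq:split}
H^2(X';\R)=V\oplus H^2(X;\R).
\end{equation}
The second component of a class is determined by its restriction to $X_0$. In particular, the second components of $[\omega']$ and $K_{X'}$ are $[\omega]$ and $K_X$.

\subsection{Review of Seiberg-Witten basic classes}

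Let $M$ be a closed oriented $4$-manifold with $b_2^+(M)>1$. A class in $H^2(M;\Z)$ is \emph{basic} if it is the first Chern class of a spin$^c$ structure with nonzero Seiberg-Witten invariant. Basic classes are characteristic, and $\Bas_M$ denotes the set of them.

\begin{thm}[Taubes \cite{Ta1,Ta2}]\label{thm:taubes}
If $\omega$ is a symplectic form on $M$, then $\pm K_M$ are basic, and every basic class $L$ satisfies
\[
-K_M\cdot[\omega]\ \leq\ L\cdot[\omega]\ \leq\ K_M\cdot[\omega].
\]
Equality on the left forces $L=-K_M$, and equality on the right forces $L=K_M$.
\end{thm}

\begin{thm}[Fintushel-Stern {\cite[Theorem 1.3]{FS1}}]\label{thm:fs}
Let $A\subset M$ be a smoothly embedded sphere with $A^2<0$. If $L$ is basic and $L\cdot A\leq A^2$, then $L-2A$ is basic.
\end{thm}

\noindent This is the case without double points of their adjunction formula for immersed spheres, which is reproduced in \cite[Theorem 2.1]{ES}. When $L\cdot A<0$, that formula says that either $A^2+|L\cdot A|\leq-2$ or $L-2A$ is basic. It holds whatever the dimension of the moduli space of $L$.

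\section{Proof of Main Theorem}\label{sec:proof}

We first recall the terminology of \cite[Section 3]{Kh2}.

\begin{defn}
A symplectic embedding $B_n\hookrightarrow(X,\omega)$ has \emph{type} $\langle\alpha_1,\dots,\alpha_{n-1}\rangle$ if its rational blow-up $(X',\omega')$ contains an embedded symplectic sphere $\Sigma$ with $\Sigma^2=-1$ that meets each $S_j$ positively and transversally in $\alpha_j\geq0$ points. For $2\leq k\leq n-1$, the type $\langle k,0,\dots,0\rangle$ is denoted by $\E_k$. A type lies in $\A$ if $\alpha_j\neq0$ for some $j\geq2$, if $\alpha_1\geq n$, or if it is $\langle1,0,\dots,0\rangle$.
\end{defn}

We prove the following sharper statement, in which $n\geq2$ is arbitrary.

\begin{thm}\label{thm:sharp}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with $b_2^+(X)>1$ and $K_X=[\omega]$. If a symplectic embedding $B_n\hookrightarrow(X,\omega)$ has type $\langle\alpha_1,\dots,\alpha_{n-1}\rangle$, then $\alpha_j=0$ for all $j\geq2$, and
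\begin{equation}\label{eq:sharp}
n<(n-1)\alpha_1\leq n(K_X^2+1).
\end{equation}
Equality on the right implies \eqref{eq:exception}.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sharp}]
Every type that occurs is $\langle k,0,\dots,0\rangle$ with $k\geq2$. Such a type lies in $\A$ only if $k\geq n\geq K_X^2+2$. So in both cases to be considered we have $k\geq K_X^2+2$, and hence
\[
(n-1)k\ \geq\ n(K_X^2+1)+(n-K_X^2-2)\ \geq\ n(K_X^2+1).
\]
Thus equality holds in \eqref{eq:sharp}, which gives \eqref{eq:exception}. In particular $k=n$, so the type is not one of the $\E_k$.
\end{proof}

It remains to prove Theorem~\ref{thm:sharp}. In \textit{Step 1} we obtain the lower bound, and in \textit{Step 2} we split the canonical class of $X'$. This splitting shows in \textit{Step 3} that $\Sigma$ misses the $(-2)$-spheres, and gives the upper bound in \textit{Step 4}.

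\subsection{Step 1}

Write $K'=K_{X'}$, and let $K=K_X=[\omega]$, regarded as a class on $X'$ orthogonal to $V$ by \eqref{eq:split}. Both $K-K'$ and $K-[\omega']$ lie in $V$. Put
\[
\Delta=\frac1n\sum_{j=1}^{n-1}(n-j)S_j,\qquad \tau=\sum_{j=1}^{n-1}(n-j)\alpha_j .
\]
By adjunction, $K'\cdot\Sigma=-1$, $K'\cdot S_1=n$, and $K'\cdot S_j=0$ for $j\geq2$. Direct computation gives $\Delta\cdot S_1=-n$, and $\Delta\cdot S_j=0$ for $j\geq2$. So $K'+\Delta$ is orthogonal to $V$, and therefore $K=K'+\Delta$. It follows that
\begin{equation}\label{eq:numbers}
K'\cdot\Delta=n-1,\qquad K^2=K\cdot K'=(K')^2+n-1,\qquad K\cdot\Sigma=\frac{\tau}{n}-1 .
\end{equation}

\begin{lemma}\label{l:compare}
If $Z\in H^2(X';\R)$ has $Z\cdot S_j\geq0$ for all $j$, then $K\cdot Z\geq[\omega']\cdot Z$.
\end{lemma}

\begin{proof}
Write $K-[\omega']=N_+-N_-$, where $N_+$ and $N_-$ are nonnegative combinations of the $S_j$ with no sphere in common. This class pairs negatively with each $S_j$, so
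\[
0\geq(N_+-N_-)\cdot N_-\geq-N_-^2 .
\]
As $V$ is negative definite, $N_-=0$. Hence $(K-[\omega'])\cdot Z=N_+\cdot Z\geq0$.
\end{proof}

Taking $Z=\Sigma$, which has positive area, we obtain
\begin{equation}\label{eq:tau}
K\cdot\Sigma>0,\qquad\text{that is,}\qquad \tau>n.
\end{equation}

\subsection{Step 2}

The next lemma is the only use of gauge theory in this section.

\begin{lemma}\label{l:split}
Let $(M,\omega)$ be a closed symplectic $4$-manifold with $b_2^+(M)>1$, and let $A_1,\dots,A_r$ be embedded symplectic spheres of negative self-intersection. Then $K_M=P+\sum m_iA_i$, with integers $m_i\geq0$, in such a way that
\[
P\cdot A_i\geq0\ \text{ for all }i,\qquad P\cdot[\omega]\geq0 .
\]
If $P\cdot[\omega]=0$, then $P$ is torsion.
\end{lemma}

\begin{proof}
Consider the sums $D=\sum m_iA_i$, with integers $m_i\geq0$, for which $K_M-2D$ is basic. By Theorem~\ref{thm:taubes}, $D=0$ is one of them, and each of them satisfies $D\cdot[\omega]\leq K_M\cdot[\omega]$, with equality only if $2D=2K_M$. The $A_i$ have positive area, so there are finitely many such sums. Choose one of largest area and put $P=K_M-D$. This gives the claims about $P\cdot[\omega]$.

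If $P\cdot A_i\leq-1$ for some $i$, then by adjunction
\[
(K_M-2D)\cdot A_i=2P\cdot A_i-K_M\cdot A_i\leq A_i^2 .
\]
By Theorem~\ref{thm:fs}, $K_M-2(D+A_i)$ is then basic, contrary to the choice of $D$.
\end{proof}

Since $b_2^+(X')=b_2^+(X)>1$, the lemma applies to $\Sigma,S_1,\dots,S_{n-1}$ in $X'$. Write the result as
\begin{equation}\label{eq:P}
K'=P+d\,\Sigma+\sum_{i=1}^{n-1}d_iS_i ,
\end{equation}
and set $d_n=0$. The inequalities $P\cdot\Sigma\geq0$ and $P\cdot S_i\geq0$, for $i\geq2$, read
\begin{gather}
d\ \geq\ 1+\sum_{i=1}^{n-1}\alpha_id_i,\label{eq:a}\\
2d_i-d_{i-1}-d_{i+1}\ \geq\ d\,\alpha_i\qquad(2\leq i\leq n-1).\label{eq:b}
\end{gather}
In particular $d\geq1$. We also have $0\leq P\cdot\Delta=n-1-d\tau/n+nd_1$, so \eqref{eq:tau} gives
\begin{equation}\label{eq:c}
d\ <\ n-1+nd_1 .
\end{equation}

\subsection{Step 3}

Suppose that $\alpha_j\geq1$ for some $j$ with $2\leq j\leq n-1$. Put
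\[
u_i=d_i-\frac{n-i}{n-1}\,d_1\qquad(1\leq i\leq n).
\]
This sequence vanishes at $i=1$ and at $i=n$, and it is concave by \eqref{eq:b}. Hence $u_i\geq0$ for all $i$, and
\[
u_j-u_{j-1}\leq\frac{u_j}{j-1},\qquad u_j-u_{j+1}\leq\frac{u_j}{n-j}.
\]
Add these two inequalities, and use \eqref{eq:b} at $i=j$ together with $(j-1)(n-j)\geq n-2$. We get
\[
d\ \leq\ \frac{n-1}{(j-1)(n-j)}\,u_j\ \leq\ \frac{n-1}{n-2}\,u_j .
\]
Now \eqref{eq:a} and \eqref{eq:tau} give
\[
d\ \geq\ 1+\frac{\tau}{n-1}\,d_1+\sum_{i=1}^{n-1}\alpha_iu_i\ \geq\ 1+\frac{n}{n-1}\,d_1+\frac{n-2}{n-1}\,d .
\]
This says that $d\geq n-1+nd_1$, which contradicts \eqref{eq:c}. Therefore $\alpha_j=0$ for all $j\geq2$, and $\tau=(n-1)\alpha_1$. The left half of \eqref{eq:sharp} is now \eqref{eq:tau}.

\subsection{Step 4}

By Lemmas~\ref{l:compare} and~\ref{l:split}, $K\cdot P\geq[\omega']\cdot P\geq0$. Pairing \eqref{eq:P} with $K$, and using $d\geq1$ and $K\cdot\Sigma>0$, we find
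\[
K^2=K\cdot P+d\,K\cdot\Sigma\ \geq\ K\cdot\Sigma=\frac{(n-1)\alpha_1}{n}-1 .
\]
This is the right half of \eqref{eq:sharp}.

If equality holds, then $d=1$ and $[\omega']\cdot P=0$, so $P$ is torsion. Since $\alpha_1>0$, \eqref{eq:a} forces $d_1=0$. Over $\R$, the class $K'-\Sigma$ is then a combination of $S_2,\dots,S_{n-1}$, and by Step 3 it is orthogonal to each of them. As $V$ is negative definite, $K'=\Sigma$. It follows that $\alpha_1=K'\cdot S_1=n$ and, by \eqref{eq:numbers}, that $K^2=n-2$. This is \eqref{eq:exception}, and Theorem~\ref{thm:sharp} is proved. \qed

\section{A symplectic embedding of type $\langle3,0\rangle$}\label{sec:example}

This section is not needed for the proof above. It shows that \eqref{eq:exception} really occurs. The configuration we use is known in algebraic geometry: it is case (B1) in the classification by Reyes and Urz\'ua \cite[Section 2]{ReU} of degenerations with $K^2=p_g=1$ and one Wahl singularity. They construct it by means of flips. We give an explicit model instead.

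\begin{prop}\label{p:example}
There is a closed symplectic $4$-manifold $(X,\omega)$ with
\[
b_2^+(X)=3,\quad c_1(X,\omega)=-[\omega],\quad c_1^2(X,\omega)=1,\quad\Bas_X=\{\pm c_1(X,\omega)\},
\]
which admits a symplectic embedding of $B_3$ of type $\langle3,0\rangle$.
\end{prop}

\begin{proof}
Let $Q\subset\C P^3$ be the quartic surface
\[
x^4+z(x^3+y^3)+w(z^3-w^3)=0 .
\]
The partial derivatives are $x^2(4x+3z)$, $3y^2z$, $x^3+y^3+3z^2w$ and $z^3-4w^3$. At a common zero with $z=0$, all coordinates would vanish. At one with $z=1$, we would have $y=0$ and $x\in\{0,-3/4\}$, so $w=-x^3/3$ would be rational, although $4w^3=1$. Thus $Q$ is smooth, and so it is a K3 surface.

The plane section $H=Q\cap\{w=0\}$ is the irreducible quartic curve $x^4+z(x^3+y^3)=0$, which has an ordinary triple point at $p=[0:0:1:0]$. The line $\{z=0,\ x=w\}$ lies on $Q$ and meets $H$ once, transversally and away from $p$.

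Let $X'$ be the blow-up of $Q$ at $p$, with exceptional curve $\Sigma$, so that $K_{X'}=\Sigma$. Let $S_1$ and $S_2$ be the proper transforms of $H$ and of the line. They are smooth rational curves with
\[
S_1^2=4-9=-5,\qquad S_2^2=-2,\qquad S_1\cdot S_2=1,
\]
so they form a chain $C_3$. The curve $\Sigma$ meets $S_1$ transversally in three points and misses $S_2$.

The divisor $S_1+2\Sigma$ has square $3$, and it has degree $1$ on both $S_1$ and $\Sigma$. Every other irreducible curve in $X'$ meets $S_1\cup\Sigma$, because $H$ is ample on $Q$. By Nakai's criterion $S_1+2\Sigma$ is ample, so $X'$ carries a K\"ahler form $\omega'$ with
\[
[\omega']=K_{X'}+\tfrac12S_1 .
\]
An isotopy supported near $S_1\cap S_2$, and hence away from $\Sigma$, makes these two spheres $\omega'$-orthogonal \cite[Lemma 2.3]{Go}. Let $(X,\omega)$ be the symplectic rational blow-down of the chain \cite{Sy1,Sy2}. Then $(X',\omega')$ is a rational blow-up of the resulting embedding $B_3\hookrightarrow(X,\omega)$, just as in the examples of \cite[Section 4]{Kh2}. The sphere $\Sigma$ shows that this embedding has type $\langle3,0\rangle$.

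Since $[\omega']-K_{X'}\in V$, the splitting \eqref{eq:split} gives $[\omega]=K_X$ and $b_2^+(X)=3$. By \eqref{eq:numbers}, $K_X^2=-1+2=1$. Finally, let $L$ be a basic class of $X$. It is characteristic, so $L\cdot K_X$ is odd, while $|L\cdot K_X|\leq1$ by Theorem~\ref{thm:taubes}. The equality case of that theorem gives $L=\pm K_X$.
\end{proof}

\begin{rmk}
In this example $n=3=c_1^2(X,\omega)+2$ and $\alpha_1=n$, so it contradicts \cite[Theorem 1.4]{Kh2} as printed. The gap there is in case (a) of Lemma 3.27, in Step 4. That argument deduces the existence of four basic classes on $X$ from the classes $\pm c_1(X',\omega')$ and $\pm(c_1(X',\omega')+2\Sigma)$. Under \eqref{eq:exception} these two pairs coincide in real cohomology.
\end{rmk}

\begin{rmk}
Under \eqref{eq:exception}, blowing down $\Sigma$ gives a closed symplectic $4$-manifold with torsion canonical class. Such a manifold has $b_2^+\leq3$, by the theorem of Bauer \cite{Ba} and Li \cite{Li}. So the statement of \cite[Theorem 1.4]{Kh2} holds without any exception as soon as $n>c_1^2(X,\omega)+2$ or $b_2^+(X)>3$.
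\end{rmk}

\end{document}
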